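\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\oh}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Instanton bundles which cannot be lifted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Donaldson, every vector bundle on $\PP^2$ which is trivial on
a line extends to $\PP^3$. Jardim conjectured that instanton bundles of trivial
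splitting type extend in the same way from $\PP^{2m}$ to $\PP^{2m+1}$. We show
that this fails for every $m\ge2$, in every rank $r\ge 2m$ and every charge
$c\ge2(r-m)$. In particular, Donaldson's correspondence is not surjective for
higher dimensional quaternionic projective spaces. We also find components of
moduli spaces of stable instanton bundles whose general member does not extend.
\end{abstract}

\tableofcontents

\section*{Introduction}

Donaldson's description of instantons on the four-sphere as holomorphic bundles
on the projective plane \cite{D} is one of the basic links between gauge theory
and algebraic geometry. The twistor transform of an instanton on
$S^4=\mathbb{HP}^1$ is a bundle on $\PP^3$, and the theorem says that restriction
to a plane identifies framed instantons with bundles on $\PP^2$ which are
trivialized along a line. This paper is concerned with the analogous statement
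in higher dimensions, where the relevant bundles are the following ones,
introduced by Jardim \cite{J} after Okonek and Spindler \cite{OS}.

\begin{definition}
An {\em instanton bundle} on $\pn$ ($n\ge3$) is a locally-free sheaf $E$ with
$c_1(E)=0$ such that
$$ H^0(E(-1))=H^1(E(-2))=H^{n-1}(E(1-n))=H^n(E(-n))=0 $$
and $H^p(E(k))=0$ for $2\le p\le n-2$ and all $k$. Its {\em charge} is
$c=-\chi(E(-1))$. It has {\em trivial splitting type} if it is trivial on some
line. A {\em lifting} of $E$ to a projective space containing $\pn$ as a linear
subspace is a locally-free sheaf whose restriction to $\pn$ is isomorphic to $E$.
\end{definition}

Donaldson's theorem implies that bundles of trivial splitting type on $\PP^2$
can be lifted to $\PP^3$. This led Jardim to the following conjecture
\cite[Section 3]{J}.

\begin{conjecture}
Instanton bundles of trivial splitting type and rank $r\ge2m$ on $\PP^{2m}$
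can always be lifted to instanton bundles on $\PP^{2m+1}$.
\end{conjecture}

The minimal rank $r=2m$ is of particular interest. Quaternionic instantons on
$\mathbb{HP}^m$ give rise to bundles on $\PP^{2m+1}$ \cite{MS}, and the survey
of Comaschi, Jardim, Martinez and Mu \cite{CJMM} leaves open whether, for $m>1$,
restriction to a hyperplane identifies them with the rank $2m$ bundles on
$\PP^{2m}$ which come from linear monads. Chern classes give no obstruction.
Moreover, by a theorem of Coand\u{a} \cite{Co}, every instanton bundle can be
lifted once enough line bundles are added to it.

Our aim is to answer both questions in the negative, in all dimensions beyond
Donaldson's and in all ranks. After translating the problem into linear algebra
in Section \ref{s1}, we construct in Section \ref{s2} a family of instanton
bundles of trivial splitting type on $\pn$ of rank $r$ and charge $c$, whenever
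$$ n\ge4,\qquad r\ge n,\qquad c\ge 2r-n . $$
The main result, Theorem \ref{main} in Section \ref{s3}, is that these bundles
have no lifting to $\PP^{n+1}$. The smallest of them has rank $4$ and charge $4$
on $\PP^4$. Some linear bound on the charge is necessary, since a lifting always
exists when $r\ge(2n+2)c$.

These bundles are semistable but not stable, so one could still hope to lift
stable bundles, or general ones. In Section \ref{s4} we rule this out for
$n\ge5$, by exhibiting irreducible components of moduli spaces of stable
instanton bundles whose general member has trivial splitting type and cannot be
lifted. The same construction shows that the largest projective space to which
an instanton bundle on $\pn$ lifts can have any prescribed dimension $\ge n$.

Our first family is a variation on the special instanton bundles of Okonek,
Spindler and Trautmann \cite{OS,ST} and on the monads of Fl\o ystad \cite{F},
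all of which are built from multiplication of binary forms. The idea of
controlling the extensions of $E$ through $\Ext^1(E,E(-1))$ comes from the work
of Kempf \cite{K} and of Coand\u{a} and Trautmann \cite{CT} on splitting
criteria and the Babylonian tower theorem. We do not settle the variant of the
conjecture in which $E$ is required to be symplectic. Since all our bundles have
rank at least $n$, the results have no bearing on the existence of bundles of low
rank, which is also discussed in \cite{J}.

\paragraph{Notation.}
The ground field $\F$ is algebraically closed, of characteristic zero.
We write $\pn=\PP(V)$ for the space of lines in a vector space $V$ of dimension
$n+1$. The space of polynomials of degree at most $k$ in one variable $z$ is
denoted by $S_k$; its elements are also regarded as binary forms of degree $k$.

\section{Monads and liftings}\label{s1}

Let $C$, $W$ and $D$ be vector spaces of dimensions $c$, $r+2c$ and $c$.
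By an {\em instanton monad} on $\PP(V)$ we mean a complex
\begin{equation}\label{monad}
M:\quad C\otimes\oh(-1)\stackrel{\alpha}{\longrightarrow}W\otimes\oh
\stackrel{\beta}{\longrightarrow}D\otimes\oh(1),
\end{equation}
placed in degrees $-1,0,1$, such that $\alpha(v):C\to W$ is injective and
$\beta(v):W\to D$ is surjective for every nonzero $v\in V$.

\begin{theorem}[{\cite[Proposition 2 and Theorem 3]{J}}]\label{jardim}
The instanton bundles of rank $r$ and charge $c$ on $\pn$ are exactly the
cohomology sheaves $\ker\beta/\operatorname{im}\alpha$ of instanton monads
\eqref{monad}.
\end{theorem}

Let $M$ and $M'$ be instanton monads on $\pn$, $n\ge3$, with cohomologies $E$ and
$E'$. The term of degree $p$ of the complex $\mathcal{H}om(M,M')$ is a sum of
copies of $\oh(p)$, with $|p|\le2$. For $j\ge-1$ the sheaves $\oh(p+j)$ have no
higher cohomology, so
\begin{equation}\label{ext}
\Ext^p(E,E'(j))=H^p\big(\Gamma(\mathcal{H}om(M,M')(j))\big)\qquad (j\ge-1).
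\end{equation}
For $p=j=0$ this says that morphisms $E\to E'$ are the same as morphisms of
complexes $M\to M'$. In particular, an instanton bundle determines its monad up
to isomorphism.

The next statement is essentially contained in \cite[Section 3]{J}.

\begin{proposition}\label{lift}
Let $E$ be the cohomology of the instanton monad \eqref{monad} on $\PP(V)$, with
$n\ge4$, and let $V\subset\tilde V$. Then $E$ lifts to $\PP(\tilde V)$ if and
only if $\alpha$ and $\beta$ extend to linear maps $\tilde\alpha$ and
$\tilde\beta$ on $\tilde V$ which define an instanton monad. In this case, for
every $v_0\in\tilde V$ the maps $\alpha_0=\tilde\alpha(v_0)$ and
$\beta_0=\tilde\beta(v_0)$ satisfy
\begin{equation}\label{first}
\beta(v)\alpha_0+\beta_0\alpha(v)=0\qquad\text{for all } v\in V .
\end{equation}
\end{proposition}

\begin{proof}
An extension of the monad clearly gives a lifting. Conversely, let $\tilde E$ be
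a lifting to $\PP^{n+1}$, and consider the exact sequences
$$ H^p(\tilde E(k-1))\to H^p(\tilde E(k))\to H^p(E(k)) . $$
The monad shows that the last group is zero if $p=0$ and $k\le-1$, if $p=1$ and
$k\le-2$, and if $2\le p\le n-2$. Since $H^p(\tilde E(k))=0$ for $p\le n$ and
$k\ll0$, induction on $k$ gives the same vanishing for $\tilde E$. This also
applies to $\tilde E^*$, because $E^*$ is the cohomology of the dual monad.
By Serre duality,
$$ H^{n+1}(\tilde E(-n-1))=H^n(\tilde E(-n))=0 $$
and $H^p(\tilde E(k))=0$ for $3\le p\le n-1$ and all $k$. Hence $\tilde E$ is an
instanton bundle. By induction on the dimension, so is every lifting of $E$ to
$\PP(\tilde V)$.

The monad of such a lifting restricts to an instanton monad with cohomology $E$,
which must be isomorphic to \eqref{monad}. This provides $\tilde\alpha$ and
$\tilde\beta$. Equation \eqref{first} is obtained by polarizing the identity
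$\tilde\beta\tilde\alpha=0$.
\end{proof}

We will also need two standard facts.

\begin{lemma}\label{drop}
For $c\ge1$, every $(c+a)\times c$ matrix of linear forms on $\PP^{a+1}$ has rank
less than $c$ at some point.
\end{lemma}

\begin{proof}
Otherwise the cokernel of $\oh(-1)^{c}\to\oh^{c+a}$ would be a bundle of rank $a$
with total Chern class $(1-H)^{-c}$, in which the coefficient of $H^{a+1}$ is
nonzero.
\end{proof}

\begin{lemma}\label{line}
If $\beta(v)\alpha(v'):C\to D$ is an isomorphism, then the cohomology of
\eqref{monad} is trivial on the line spanned by $v$ and $v'$.
\end{lemma}

\begin{proof}
We have $\beta(v)\alpha(v)=\beta(v')\alpha(v')=0$ and
$\beta(v')\alpha(v)=-\beta(v)\alpha(v')$. Hence
$W=\alpha(v)C\oplus\alpha(v')C\oplus W'$, where $W'=\ker\beta(v)\cap\ker\beta(v')$.
On the line, the monad is therefore the direct sum of $W'\otimes\oh$ and $c$
copies of the exact complex $\oh(-1)\to\oh^2\to\oh(1)$.
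\end{proof}

\section{A family of instanton bundles}\label{s2}

Fix integers $n\ge4$, $r\ge n$ and $c\ge2r-n$. Put $a=\lfloor n/2\rfloor$ and
$b=n-1-a$, so that
$$ a\ge2,\qquad b\ge1,\qquad b\le a\le b+1 . $$
Let $T$ be a vector space of dimension $r-n+1$, and set
$$ V=S_a\oplus S_b,\quad C=S_{c-1},\quad
W=S_{c+a-1}\oplus S_{c+b-1}\oplus T,\quad P=S_{c+n-2}. $$
These spaces have dimensions $n+1$, $c$, $r+2c$ and $c+n-1$. The parameters of
our family are two linear maps
$$ \kappa:\F^{n-1}\to P,\qquad \gamma:V\otimes T\to P . $$
Let $K$ be the image of $\kappa$ and let $D=P/K$. For $v=(f,g)\in V$, define
\begin{equation}\label{family}
\begin{aligned}
\alpha(v)(s)&=(fs,\ gs,\ 0),\\
\beta(v)(p,q,e)&=fq-gp+\gamma(v\otimes e)\pmod K .
\end{aligned}
\end{equation}
Then $\beta(v)\alpha(v)=0$, and $\alpha(v)$ is injective for $v\ne0$.

Since $a\ge2$, the vectors $(1,0)$, $(z,0)$ and $(z^2,0)$ belong to $V$. Write
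$\gamma_i(e)=\gamma((z^i,0)\otimes e)$ for $i=0,1,2$, and consider the map
$$ \Theta:\F^{n-1}\oplus\F^{n-1}\oplus T\oplus T\to S_{c+n-1}, $$
$$ \Theta(k_0,k_1,e,e')=z\kappa(k_0)-\kappa(k_1)
+(z\gamma_1-\gamma_2)(e)-(z\gamma_0-\gamma_1)(e') . $$

\begin{definition}
The pair $(\kappa,\gamma)$ is {\em good} if $\Theta$ is injective and $\beta(v)$
is surjective for every $v\neq0$.
\end{definition}

For a good pair $\kappa$ is injective, so $\dim D=c$ and \eqref{family} is an
instanton monad. Its cohomology $E_{\kappa,\gamma}$ is an instanton bundle of rank
$r$ and charge $c$ on $\pn$.

\begin{proposition}\label{good}
The general pair $(\kappa,\gamma)$ is good. For every good pair,
$E_{\kappa,\gamma}$ has trivial splitting type.
\end{proposition}

\begin{proof}
The injectivity of $\Theta$ is an open condition, so it is enough to find one
pair satisfying it. As $c\ge2r-n$, the $r$ monomials $1,z^2,\dots,z^{2r-2}$ lie
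in $P$. Let $\kappa$ send a basis of $\F^{n-1}$ to $n-1$ of them, let
$\gamma_0=\gamma_2$ send a basis of $T$ to the remaining ones, and let
$\gamma_1=0$. Up to sign, $\Theta$ then sends a basis to the monomials
$1,z,\dots,z^{2r-1}$.

We turn to the surjectivity of $\beta$. For $v=(f,g)\ne0$, let $h$ be the greatest
common divisor of the binary forms $f$ and $g$, and let $d(v)\le a$ be its degree.
Then
$$ I_v:=fS_{c+b-1}+gS_{c+a-1}=hS_{c+n-2-d(v)} . $$
This is clear if $f$ or $g$ is zero. Otherwise it holds because two coprime binary
forms of degrees $i$ and $j$ generate all forms of degree at least $i+j-1$. So
$I_v$ has codimension $d(v)$ in $P$, and $\beta(v)$ is surjective if and only if
the map
\begin{equation}\label{res}
\F^{n-1}\oplus T\to P/I_v,\qquad (k,e)\mapsto\kappa(k)+\gamma(v\otimes e)
\end{equation}
is surjective. There is nothing to check if $d(v)=0$. For a fixed $v$ with
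$d(v)=d\ge1$, the map \eqref{res} depends linearly on $(\kappa,\gamma)$ and runs
through all $d\times r$ matrices. The pairs for which it is not surjective
therefore have codimension $r-d+1$.

On the other hand, the points of $\pn$ with $d(v)=d$ form a set of dimension at
most $n-d$. Indeed, if $f,g\ne0$ there are $d$ parameters for $h$ and $n-2d$ for
$(f/h:g/h)$. The locus $g=0$ has $d=a$ and dimension $a\le n-a$, and the locus
$f=0$ has $d=b$ and dimension $b\le n-b$. Since $n-d<r-d+1$, for a general pair
$\beta(v)$ is surjective at all points.

Finally, let $(\kappa,\gamma)$ be good. Since $\dim K=n-1$, there are $n-1$
distinct points of $\F$ such that no nonzero element of $K$ vanishes at all of
them. Choose $f\in S_a$ and $g\in S_b$ so that these points are the roots of $fg$.
Then $\beta(f,0)\alpha(0,g)$ sends $s$ to $fgs$ modulo $K$. This map is
injective, hence bijective, and Lemma \ref{line} applies.
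\end{proof}

\begin{example}\label{explicit}
Take $n=r=4$ and $c=5$, so that $V=S_2\oplus S_1$, $T=\F$ and $P=S_7$. Let
$$ K=\langle 1,z^2,z^7\rangle,\qquad
\gamma_0=z^4+z^6,\quad\gamma_1=0,\quad\gamma_2=z+z^4, $$
and let $\gamma$ vanish on the summand $S_1$. The image of $\Theta$ is spanned by
the eight independent polynomials $1,z,z^2,z^3,z^7,z^8,z+z^4,z^5+z^7$, so $\Theta$
is injective.

The linear system $K$ defines an injective morphism $\PP^1\to\PP^2$, which is an
immersion away from $0$ and $\infty$. Hence $K\to P/I_v$ is surjective unless $v$
is proportional to $(z^2,0)$ or $(1,0)$. At these two points its cokernel is
detected by the coefficient of $z$, respectively $z^6$, and so it is generated
by $\gamma_2$, respectively $\gamma_0$. Thus the pair is good.
\end{example}

\section{Lifting of instanton bundles}\label{s3}

We can now prove the main result. It only uses the linear equation
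\eqref{first}, which turns out to determine two of the three components of
$\alpha_0$.

\begin{theorem}\label{main}
Let $n\ge4$, $r\ge n$ and $c\ge2r-n$. There is an instanton bundle of trivial
splitting type, rank $r$ and charge $c$ on $\pn$ which is not the restriction of
any vector bundle on $\PP^{n+1}$. In fact, $E_{\kappa,\gamma}$ has this property
for every good pair $(\kappa,\gamma)$.
\end{theorem}

\begin{proof}
Suppose that $E_{\kappa,\gamma}$ has a lifting. By Proposition \ref{lift} there
is a solution $(\alpha_0,\beta_0)$ of \eqref{first} such that
$\alpha(v)+\lambda\alpha_0$ is injective for all nonzero
$(v,\lambda)\in V\oplus\F$. Write $\alpha_0=(\varphi_1,\varphi_2,\ell)$, where
$$ \varphi_1:S_{c-1}\to S_{c+a-1},\qquad
\varphi_2:S_{c-1}\to S_{c+b-1},\qquad \ell:S_{c-1}\to T . $$
For $v=(f,0)$, equation \eqref{first} reads
$$ \beta(f,0)\alpha_0(s)=-\beta_0(fs,0,0), $$
so the left hand side depends only on the product $fs$. In particular, for
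$u\in S_{c-2}$ and $i=0,1$,
$$ \beta(z^{i+1},0)\alpha_0(u)=\beta(z^i,0)\alpha_0(zu) . $$
Put $\delta=z\varphi_2(u)-\varphi_2(zu)$, $e=\ell(u)$ and $e'=\ell(zu)$. By
\eqref{family}, these two equalities mean that there are $k_0,k_1\in\F^{n-1}$ with
\begin{align}
\delta+\gamma_1(e)-\gamma_0(e')+\kappa(k_0)&=0,\label{one}\\
z\delta+\gamma_2(e)-\gamma_1(e')+\kappa(k_1)&=0.\label{two}
\end{align}
Multiplying \eqref{one} by $z$ and subtracting \eqref{two}, we obtain
$\Theta(k_0,k_1,e,e')=0$. As $\Theta$ is injective, $k_0$, $k_1$, $e$ and $e'$ all
vanish, and then $\delta=0$ by \eqref{one}.

This holds for every $u\in S_{c-2}$. Since $c\ge2$, it follows that $\ell=0$ and
that $\varphi_2$ is multiplication by the polynomial $g_0=\varphi_2(1)$. Moreover
$z^{c-1}g_0\in S_{c+b-1}$, so $g_0\in S_b$.

Now consider the linear subspace $\Lambda\simeq\PP^{a+1}$ of $\PP(V\oplus\F)$
formed by the points $((f,-\lambda g_0),\lambda)$, with $f\in S_a$ and
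$\lambda\in\F$. At such a point, $\alpha(v)+\lambda\alpha_0$ is the map
$$ s\mapsto\big(fs+\lambda\varphi_1(s),\ 0,\ 0\big). $$
It is thus given by a $(c+a)\times c$ matrix of linear forms on $\Lambda$. By
Lemma \ref{drop} it fails to be injective at some point, a contradiction.
\end{proof}

The hypothesis $n\ge4$ is what makes equation \eqref{two} available: for
$n\le3$ one has $a=1$, and $(z^2,0)$ does not belong to $V$.

\begin{corollary}
Jardim's lifting conjecture fails on $\PP^{2m}$ for every $m\ge2$, every rank
$r\ge2m$ and every charge $c\ge2(r-m)$. In particular, over $\mathbb{C}$ there
are, for every $c\ge2m$, instanton bundles of trivial splitting type, rank $2m$
and charge $c$ on $\PP^{2m}$ which do not come from any quaternionic instanton on
$\mathbb{HP}^m$.
\end{corollary}

\begin{proof}
Take $n=2m$ in Theorem \ref{main}. For the last statement, note that the twistor
transform of such a quaternionic instanton would be a lifting.
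\end{proof}

For fixed $n$, the bound on the charge in Theorem \ref{main} has the correct order
of growth in $r$. This follows from the next observation, an elementary instance
of the stable extendability studied in \cite{Co}.

\begin{proposition}
If $r\ge(2n+2)c$, then every instanton bundle of rank $r$ and charge $c$ on $\pn$
lifts to $\PP^{n+1}$.
\end{proposition}

\begin{proof}
The span $W_1$ of the images of the maps $\alpha(v)$ has dimension at most
$(n+1)c$, and the common kernel of the maps $\beta(v)$ has codimension at most
$(n+1)c$. Since $r+2c-2(n+1)c\ge2c$, this kernel contains a subspace of dimension
$2c$ which meets $W_1$ trivially. Identify it with $C\oplus D$, and choose a
complement $W_0\supset W_1$. On $W=W_0\oplus C\oplus D$, the formulas
$$ \tilde\alpha(v,\lambda)(s)=(\alpha(v)s,\lambda s,0),\qquad
\tilde\beta(v,\lambda)(w,s,d)=\beta(v)w+\lambda d $$
define an instanton monad on $\PP(V\oplus\F)$ which extends the given one.
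\end{proof}

\begin{remark}
The bundles $E_{\kappa,\gamma}$ are semistable, since they are trivial on a line.
They are not stable, because the projection $W\to T$ induces a nonzero map
$E_{\kappa,\gamma}\to T\otimes\oh$. However, they have no sections. Indeed, if
$(p,q,e)$ is killed by $\beta(1,0)$ and $\beta(z,0)$, then the injectivity of
$\Theta$ gives $e=0$ and $q=0$ as above. If it is also killed by $\beta(0,1)$ and
$\beta(0,z)$, then $p$ and $zp$ lie in $K$, so $p=0$. Hence these bundles have no
trivial summand, and they are not self-dual.
\end{remark}

\section{Moduli spaces of bundles without liftings}\label{s4}

We now give a second construction, which produces stable bundles. Fix integers
$m\ge n\ge5$ and $k\ge2$, let $A$ and $B$ be vector spaces of dimensions $mk$ and
$m(k+1)$, and put $c=m^2k(k+1)$. A linear map $\phi:V\to\Hom(A,B)$ defines a
complex
$$ L_\phi:\quad A\otimes\oh(-1)\stackrel{\phi}{\longrightarrow}B\otimes\oh $$
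in degrees $-1$ and $0$, with cokernel $Q_\phi$. The non-injective maps have
codimension $m+1$ in $\Hom(A,B)$. So for general $\phi$ all the maps $\phi(v)$,
$v\ne0$, are injective, and $Q_\phi$ is a Steiner bundle of rank $m$.

Given two such maps $\phi$ and $\psi$, the complex $\mathcal{H}om(L_\psi,L_\phi)$
is an instanton monad with
$$ C=\Hom(B,A),\qquad W=\End A\oplus\End B,\qquad D=\Hom(A,B) $$
and, up to signs,
\begin{equation}\label{tensor}
\alpha(v)(h)=\big(h\psi(v),\ \phi(v)h\big),\qquad
\beta(v)(g,g')=\phi(v)g-g'\psi(v).
\end{equation}
Its cohomology $E_{\phi,\psi}=Q_\phi\otimes Q_\psi^*$ has rank $m^2$ and charge $c$.

\begin{theorem}\label{comp}
For general $\phi$ and $\psi$, the following hold.
\begin{enumerate}
\item[(i)] The instanton bundle $E_{\phi,\psi}$ is simple and has trivial
splitting type.
\item[(ii)] It lifts to $\PP^N$, $N\ge n$, if and only if $N\le m$.
\item[(iii)] If $m=n$, it is stable, and such bundles fill a dense open subset of
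a generically smooth irreducible component of the moduli space of stable bundles
on $\pn$, of dimension $2\big((n-1)c-n^2+1\big)$.
\end{enumerate}
In particular, the general bundle in this component cannot be lifted to
$\PP^{n+1}$.
\end{theorem}

The proof rests on a degeneration in which $\phi$ and $\psi$ involve disjoint
sets of three variables. We first choose suitable data on $\PP^2$.

\begin{lemma}\label{plane}
There is an injective sheaf map $A\otimes\oh(-1)\to B\otimes\oh$ on $\PP^2$ whose
cokernel $Q$ satisfies $\Hom(Q,Q(j))=H^0(\oh(j))$ for $j=0,1$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_m$ be disjoint sets of $\binom{k+1}{2}$ general points. None of
them lies on a line, since $k\ge2$. Each sheaf $I_i=\mathcal{I}_{Z_i}(k)$ has a
Hilbert--Burch resolution $0\to\oh(-1)^k\to\oh^{k+1}\to I_i\to0$. For $i\ne i'$
we have $\mathcal{H}om(I_i,I_{i'})=\mathcal{I}_{Z_{i'}}$, so
\begin{equation}\label{nohom}
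\Hom(I_i,I_{i'}(j))=0\qquad(j\le1).
\end{equation}
As $H^2(\mathcal{I}_{Z_i})=0$, the map
$$ \Ext^1(I_1,I_i)\to H^0(\mathcal{E}xt^1(I_1,I_i))\simeq H^0(\oh_{Z_1}) $$
is surjective for $i\ge2$. Choose classes $\xi_i$ whose images vanish at no point
of $Z_1$, and let
$$ 0\to I_2\oplus\dots\oplus I_m\to Q\to I_1\to0 $$
be the corresponding extension. Since $H^1(I_i)=0$, the resolutions of the sheaves
$I_i$ combine to a resolution of $Q$ of the required form.

Let $\theta:Q\to Q(j)$, with $j\le1$. By \eqref{nohom}, $\theta$ preserves the
subsheaves $I_2,\dots,I_m$, and it acts on these and on the quotient $I_1$ through
forms $l_i$ of degree $j$. Compatibility with the extension gives
$(l_i-l_1)\xi_i=0$. Thus $l_i-l_1$ vanishes on $Z_1$, so it is zero. Then
$\theta-l_1$ factors through a map $I_1\to\bigoplus_{i\ge2}I_i(j)$, which is zero
by \eqref{nohom}.
\end{proof}

\begin{lemma}\label{bounds}
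For general $\phi$ and $\psi$, the bundle $E=E_{\phi,\psi}$ satisfies
$$ \dim\Hom(E,E)\le1,\qquad \dim\Ext^1(E,E(-1))\le2c, $$
$$ \dim\Ext^1(E,E)\le2\big((n-1)c-m^2+1\big). $$
\end{lemma}

\begin{proof}
Let $R=\F[x_0,\dots,x_n]$, and let $N_\phi$ be the complex of graded free
$R$-modules
$$ \Hom(B,A)\otimes R(-1)\to(\End A\oplus\End B)\otimes R\to\Hom(A,B)\otimes R(1) $$
corresponding to $L_\phi\otimes L_\phi^*$. The endomorphism complex of the monad
$L_\phi\otimes L_\psi^*$ corresponds to $N_\phi\otimes_RN_\psi$. By \eqref{ext},
for $j\ge-1$ the group $\Ext^p(E,E(j))$ is the part of degree $j$ of
$H^p(N_\phi\otimes_RN_\psi)$. The dimension of the latter is defined for all pairs
of linear maps $(\phi,\psi)$, and it is upper semicontinuous. So it suffices to
compute it for one pair, which need not define a monad.

Let $\phi$ be the matrix of Lemma \ref{plane} in the variables $x_0,x_1,x_2$, and
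let $\psi$ be the same matrix in the variables $x_3,x_4,x_5$. Denote by $G^p$ the
cohomology modules of the complex analogous to $N_\phi$ over $\F[x_0,x_1,x_2]$.
They are the $\Ext$ modules of the graded module $\bigoplus_jH^0(Q(j))$ with
itself. So $G^{-1}=0$, while $G^0$ vanishes in negative degrees and
$$ \dim G^0_0=1,\qquad\dim G^0_1=3 $$
by Lemma \ref{plane}. The module $G^1$ vanishes in degrees less than $-1$. Since
$\dim\Hom(A,B)=c$ and $\dim(\End A\oplus\End B)=2c+m^2$, we have
$$ \dim G^1_{-1}=c,\qquad \dim G^1_0=3c-(2c+m^2)+1=c-m^2+1 . $$
By the K\"unneth formula,
$$ H^*(N_\phi\otimes_RN_\psi)=G^*\otimes_\F G^*\otimes_\F\F[x_6,\dots,x_n]. $$
Hence $H^0$ has dimension $1$ in degree $0$. The module $H^1$ has dimension $2c$
in degree $-1$, and in degree $0$ it has dimension
$$ 2\big((c-m^2+1)+3c+(n-5)c\big)=2\big((n-1)c-m^2+1\big). $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
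Write $E=E_{\phi,\psi}$. It is simple by Lemma \ref{bounds}. On a line, the rigid
bundle $\oh(k)^m$ is the cokernel of a map $A\otimes\oh(-1)\to B\otimes\oh$. So
for general $\phi$ and $\psi$ both $Q_\phi$ and $Q_\psi$ restrict to it on a given
line, and there $E$ is trivial. This proves (i).

If $N\le m$, general maps $\phi$ and $\psi$ are restrictions of maps which define
Steiner bundles on $\PP^N$, so $E$ lifts. For the converse, note that by
\eqref{ext} the space of solutions of \eqref{first} is $\Ext^1(E,E(-1))$. Every
pair $\phi_0,\psi_0\in\Hom(A,B)$ gives a solution
$$ \alpha_0(h)=(h\psi_0,\ \phi_0h),\qquad \beta_0(g,g')=\phi_0g-g'\psi_0 . $$
These solutions form a space of dimension $2c$, so by Lemma \ref{bounds} there are
no others. By Proposition \ref{lift}, the monad of any lifting to
$\PP^N=\PP(\tilde V)$ is therefore given by \eqref{tensor}, for some linear maps
$\tilde\phi,\tilde\psi:\tilde V\to\Hom(A,B)$. If $N>m$, Lemma \ref{drop} provides
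a nonzero $v\in\tilde V$ for which $\tilde\phi(v)$ is not injective. Since
$\dim A<\dim B$, there is a nonzero $h:B\to A$ which vanishes on the image of
$\tilde\psi(v)$ and takes values in $\ker\tilde\phi(v)$. Then
$\tilde\alpha(v)(h)=0$, a contradiction. This proves (ii).

Now let $m=n$. Steiner bundles of rank $n$ on $\pn$ are slope stable \cite{BS},
and in characteristic zero a tensor product of slope stable bundles is polystable
\cite[Theorem 3.2.11]{HL}. Being simple, $E$ is stable.

The group $H^1(\mathcal{E}nd\,Q_\phi)$ is the cokernel of the map
$$ \End A\oplus\End B\to V^*\otimes\Hom(A,B),\qquad
(g,g')\mapsto\phi g-g'\phi . $$
So it has dimension at least $(n-1)c-n^2+1$, and all its elements are obtained by
varying $\phi$. The same holds for $\psi$. The direct sum of the bundles of
traceless endomorphisms of $Q_\phi$ and $Q_\psi^*$ is a direct summand of
$\mathcal{E}nd\,E$, and $H^1(\oh)=0$. Hence the natural map
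$$ H^1(\mathcal{E}nd\,Q_\phi)\oplus H^1(\mathcal{E}nd\,Q_\psi)\to\Ext^1(E,E) $$
is injective, and by Lemma \ref{bounds} it is bijective. Thus the Kodaira--Spencer
map of the family $E_{\phi,\psi}$, whose base is smooth, is surjective. It follows
that the moduli space is smooth at $E$, of the stated dimension, and that the
family covers a neighbourhood of $E$. This proves (iii).
\end{proof}

Two questions remain. We do not know whether a stable instanton bundle of trivial
splitting type and minimal rank $2m$ on $\PP^{2m}$ can fail to lift, nor whether a
symplectic one can.

\end{document}
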